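\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\vcd}{\operatorname{vcd}}
\newcommand{\ucd}{\underline{\operatorname{cd}}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ho}{\mathbin{\widehat\otimes}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}

\title{The Bredon dimension of profinite groups}
\author{Claude}
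\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the profinite forms of several problems on the dimension of classifying spaces for families of subgroups. We show that profinite groups of virtual cohomological dimension one can have arbitrarily large Bredon dimension for the family of finite subgroups. We deduce that the conjectures of Kropholler--Mislin and of Nucinkis fail for profinite groups. Furthermore, the free profinite group of rank two has infinite Bredon dimension for the family of virtually procyclic subgroups, which answers the profinite form of a question of Lafont. In the other direction, the mod $p$ Bredon dimension equals the virtual cohomological dimension for pro-$p$ groups of finite virtual cohomological dimension with finitely many conjugacy classes of finite subgroups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

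Let $G$ be a discrete group. A classifying space for proper actions $\underline EG$ is a $G$-complex with finite stabilizers in which every finite subgroup has a contractible fixed set. The algebraic counterpart of its least dimension is the \emph{Bredon dimension} $\ucd\,G$. It measures how long a resolution of the trivial module by permutation modules must be, if it is to stay exact on the fixed points of every finite subgroup.

How much does this last requirement cost? The following problems make the question precise.
\begin{itemize}
\item[-] Brown's problem \cite{Br}, in its strong form, asks whether $\ucd\,G$ equals the virtual cohomological dimension $\vcd G$. Leary and Nucinkis showed that it need not \cite{LN}. The largest ratio we know in the literature is $3/2$; see \cite{MP,LP}. L\"uck proved that $\ucd\,G\le\vcd G+\lambda(G)$, where $\lambda(G)$ is the maximal length of a chain of finite subgroups \cite{Lu}. No bound in terms of $\vcd G$ alone is known.
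\item[-] The Kropholler--Mislin conjecture predicts that $\ucd\,G$ is finite whenever $G$ acts with finite stabilizers on some finite-dimensional contractible complex; see \cite{KM,GN}. Nucinkis conjectured that a finite resolution by permutation modules with finite stabilizers suffices, provided that it splits over each finite subgroup \cite{Nu}.
\item[-] Lafont asked for finitely generated groups with $\ucd\,G$ finite but with infinite dimension for the family of virtually cyclic subgroups; see \cite{DP}.
\end{itemize}

All of these make sense for profinite groups, where complexes of permutation modules take the place of cell complexes. Symonds constructed such complexes for groups of finite virtual cohomological dimension, using coefficient systems on the finite $p$-subgroups \cite{Sy}. Corob Cook used finite permutation resolutions to define a profinite version of Kropholler's hierarchy \cite{CC}. These two papers are the closest to ours.

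Our goal is to settle the above problems for profinite groups. We have not seen the profinite versions posed in print. We also stress that we do not settle the discrete problems; Remark \ref{rem:discrete} explains why our examples do not descend.

For a prime $\ell$, we write $\ucd_\ell G$ for the Bredon dimension of a profinite group with coefficients in $\FF_\ell$; see Definition \ref{def:res}. It bounds from below the dimension over $\Z_\ell$ or $\widehat\Z$. We now describe the results.

\subsection*{Virtual dimension one}
A discrete group of virtual dimension one acts on a tree with finite stabilizers. Herfort and Zalesskii proved the analogue for finitely generated virtually free pro-$p$ groups \cite{HZ}. Automorphisms of order prime to $p$ are known to behave differently: their fixed subgroups in a free pro-$p$ group of finite rank can have infinite rank \cite{HR}. We show that such automorphisms make the dimension unbounded. The next statement combines Theorem \ref{thm:unbounded} and Example \ref{ex:sharp}.

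\begin{theorem}
Let $p$ be a prime and $n\ge1$. There is a finitely generated profinite group $G$ with an open free pro-$p$ subgroup such that $\ucd_\ell G\ge n$ for every prime $\ell$. Moreover, for every $\ell$ there is a finitely generated profinite group $G'$ with
\[
\vcd G'=1,\qquad \lambda(G')=n,\qquad \ucd_\ell G'=n+1 .
\]
\end{theorem}

Thus the value in L\"uck's bound is attained for every length. The main input is Quillen's theorem on subgroup complexes of finite solvable groups \cite{Qu}. We show that the top homology of these complexes survives the passage to the inverse limit.

\subsection*{Permutation resolutions}
Next we construct a group with a permutation resolution of length one, which we assemble one prime at a time. The following appears as Theorem \ref{thm:KM}.

\begin{theorem}
There are a second countable profinite group $G$, a profinite $G$-space $Y$ with finite stabilizers, and an exact sequence of $\widehat\Z[[G]]$-modules
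\[
0\to\widehat\Z[[Y]]\to\widehat\Z[[Y]]\to\widehat\Z\to0
\]
which splits over every finite subgroup, such that $\ucd_\ell G=\infty$ for every prime $\ell$.
\end{theorem}

So the profinite forms of the conjectures of Kropholler--Mislin and of Nucinkis are false. The same group shows that finiteness of the Bredon dimension is not preserved by extensions.

\subsection*{Procyclic isotropy}
A non-abelian discrete free group of finite rank has a two-dimensional classifying space for its cyclic subgroups \cite{JL}. Its profinite completion is very different, as we prove in Theorem \ref{thm:cyclic} and Corollary \ref{cor:galois}.

\begin{theorem}
The free profinite group of rank two has infinite Bredon dimension, at every prime, for the family of procyclic subgroups and for the family of virtually procyclic subgroups. The same holds for the absolute Galois group of any number field.
\end{theorem}

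\subsection*{Pro-$p$ groups}
Each of these examples involves at least two primes. With only one prime, Brown's problem has a positive answer. This is Theorem \ref{thm:prop}.

\begin{theorem}
Let $G$ be a pro-$p$ group with $\vcd G<\infty$ and finitely many conjugacy classes of finite subgroups. Then $\ucd_pG=\vcd G$.
\end{theorem}

Finiteness in this setting goes back to Symonds \cite{Sy}; our contribution is the exact value. For related results on discrete groups, see \cite{MN,MP}.

\subsection*{Notation and Conventions}
From now on, groups, spaces and modules are profinite, subgroups are closed, and maps are continuous. We use the standard theory in \cite{RZ} freely, including the Sylow and Schur--Zassenhaus theorems, Pontryagin duality, and the exactness of inverse limits.
\begin{enumerate}
\item The letters $p,q,\ell$ denote primes, and $k$ denotes $\FF_\ell$ unless stated otherwise.
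\item For a space $X$, we write $R[[X]]$ for the free $R$-module on $X$. For a closed subspace $A$, we set $R[[X,A]]=R[[X]]/R[[A]]$.
\item A $G$-space is \emph{proper} if its stabilizers are finite.
\item We write $W(H)=N_G(H)/H$, and $\vcd G=\sup_\ell\vcd_\ell G$.
\item The \emph{length} of a finite group $H$ is the largest $r$ for which there is a chain $1<H_1<\dots<H_r=H$. Thus $\lambda(G)$ is the supremum of the lengths of the finite subgroups of $G$.
\item We write $T=\{1,2,\dots\}\cup\{\infty\}$ for the one-point compactification of the positive integers.
\end{enumerate}

\section{Preliminaries}

Let $G$ be a group and let $R$ be one of $\FF_\ell$, $\Z_\ell$, $\widehat\Z$. Let $\F$ be a \emph{family} of subgroups, that is, a non-empty set of subgroups closed under conjugation and under passing to subgroups. For a permutation module $C=R[[X]]$ and a subgroup $H$, we write $C(H)=R[[X^H]]\subseteq C$.

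\begin{definition}\label{def:res}
An \emph{$\F$-resolution of length $m$} over $R$ is a complex of $R[[G]]$-modules
\[
0\to C_m\to\dots\to C_0\to R\to0
\]
with the following properties.
\begin{enumerate}
\item Each $C_i$ is $R[[X_i]]$ for a $G$-space $X_i$ with stabilizers in $\F$.
\item For each $H\in\F$ we have $\partial C_i(H)\subseteq C_{i-1}(H)$, and $C_\bullet(H)\to R$ is a resolution.
\end{enumerate}
We let $\cd_{\F,\ell}G$ be the least length of an $\F$-resolution over $\FF_\ell$, or $\infty$ if there is none. For the family of finite subgroups we write $\ucd_\ell G$.
\end{definition}

\begin{remark}\label{rem:basic}
The complexes $C_\bullet(H)\to R$ are split exact over $R$. Hence a resolution over $\Z_\ell$ or $\widehat\Z$ reduces to one over $\FF_\ell$. Also, a resolution for $G$ restricts to one for any subgroup $G'$, with respect to the members of $\F$ contained in $G'$. So the dimension does not increase on passing to subgroups.
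\end{remark}

A \emph{retract} of $C=R[[X]]$ is the image $P$ of an idempotent $G$-endomorphism $e$ that preserves $C(H)$ for all $H\in\F$. We set $P(H)=eC(H)$.

\begin{lemma}\label{lem:swindle}
Suppose that there is a complex of length $m$ as in Definition \ref{def:res}, except that its terms $P_i$ are only retracts of such permutation modules. Then there is an $\F$-resolution of length $\max(m,1)$.
\end{lemma}

\begin{proof}
This is the Eilenberg swindle. Choose one space $X$ such that every $P_i$ is a retract of $R[[X]]$. Since $R[[T]]$ is a countable product of copies of $R$, the module $F=R[[X\times T]]$ is a countable product of copies of $R[[X]]$. Thus $P_i\oplus F\cong F\cong F\oplus F$, compatibly with the submodules attached to each $H$. Now add the complex $F\xrightarrow{1}F$ in degrees $i$ and $i-1$, for $1\le i\le\max(m,1)$.
\end{proof}

\begin{remark}\label{rem:geometry}
Let $X$ be a simplicial profinite $G$-space of dimension $m\ge1$ with stabilizers in $\F$. Suppose that $X^H$ is $\FF_\ell$-acyclic for all $H\in\F$. Normalized chains are a natural retract of unnormalized chains, so $\cd_{\F,\ell}G\le m$. Hence our lower bounds also apply to geometric models.

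If some $G$-space $X$ with stabilizers in $\F$ has $X^H\ne\emptyset$ for all $H\in\F$, then the modules $R[[X^{i+1}]]$ form an unbounded resolution. Such a space exists in the counterexamples stated in the introduction, so the issue there is really one of dimension.
\end{remark}

\begin{recollection}\label{rec:systems}
Suppose that $G$ has finitely many conjugacy classes of finite subgroups. A \emph{coefficient system} is a continuous contravariant functor $M$ from the category of orbits $G/H$, with $H$ finite, to $k$-modules. We write $M(H)$ for its value at $G/H$; it is a $k[[W(H)]]$-module.

The orbit category has finitely many objects up to isomorphism. Hence coefficient systems are the modules over a profinite ring, and they have projective covers \cite{Bru}. The projective systems are the summands of products of the representable ones, $J\mapsto k[[(G/H)^J]]$. In particular, they are retracts of permutation modules on proper spaces. By Lemma \ref{lem:swindle}, a projective resolution of the constant system $\underline k$ of length $m$ gives $\ucd_\ell G\le\max(m,1)$.
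\end{recollection}

\section{The poset of finite subgroups}

Throughout this section, $G$ has finitely many conjugacy classes of finite subgroups. For discrete groups, the singular set of $\underline EG$ is homotopy equivalent to the poset of non-trivial finite subgroups; this is used for instance in \cite{KM}. We need an algebraic and profinite form of this fact.

\begin{notation}
Let $\PP_j=\PP_j(G)$ be the set of chains $\sigma=(H_0<\dots<H_j)$ of non-trivial finite subgroups, and set $H_\sigma=H_j$. We let $\PP_{-1}$ consist of the empty chain, with $H_\emptyset=1$. Each $\PP_j$ is a finite disjoint union of orbits $G/G_\sigma$, and we topologize it in this way. We write $\widetilde H_*(\PP(G);k)$ for the homology of the augmented complex $k[[\PP_\bullet]]$. For a $G$-space $X$, we let $X^s$ be the closed subspace of points fixed by some non-trivial finite subgroup.
\end{notation}

\begin{lemma}\label{lem:poset}
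Let $\F$ be a family containing all finite subgroups. Assume that each member of $\F$ has a finite subgroup which contains all of its finite subgroups. Then, for any $\F$-resolution $k[[X_\bullet]]$, there are isomorphisms of $G$-modules
\[
\widetilde H_{t-1}(\PP(G);k)\cong H_t\big(k[[X_\bullet,X_\bullet^s]]\big).
\]
In particular, if $\widetilde H_{n-1}(\PP(G);k)\ne0$, then $\cd_{\F,\ell}G\ge n$.
\end{lemma}

\begin{proof}
Set $Z_{j,i}=\{(\sigma,x)\in\PP_j\times X_i\mid x\in X_i^{H_\sigma}\}$ for $j\ge-1$. Then
\[
k[[Z_{j,i}]]=\bigoplus_{[\sigma]\in\PP_j/G}\Ind_{G_\sigma}^G C_i(H_\sigma),
\]
and these modules form a double subcomplex of $k[[\PP_\bullet]]\ho C_\bullet$. Induction is exact, so $k[[Z_{j,\bullet}]]$ resolves $k[[\PP_j]]$. Therefore the total complex has homology $\widetilde H_*(\PP(G);k)$.

Now fix $i$. The Pontryagin dual of $k[[Z_{\bullet,i}]]$ is a complex of modules over the ring of continuous functions $X_i\to k$. The maximal ideals of this ring are the points of $X_i$. The localization of the dual complex at $x$ is the augmented cochain complex of the poset of non-trivial finite subgroups of $G_x$. By hypothesis this poset is finite, and it is either empty or has a maximum. Hence $k[[Z_{\bullet,i}]]$ has homology only for $j=-1$, where it is $k[[X_i,X_i^s]]$. Comparing the two computations gives the result.
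\end{proof}

We apply this to coprime actions.

\begin{construction}\label{con:coprime}
Let $U$ be a torsion-free pro-$p$ group, let $K$ be a finite $p'$-group acting on $U$, and set $G=U\rtimes K$. A finite subgroup of $G$ embeds in $K$, and it is $U$-conjugate to its image by the Schur--Zassenhaus theorem. A chain of finite subgroups is determined by its largest member and its image in $K$. Moreover, $N_U(H)=C_U(H)$ for $H\le K$. Thus
\[
\PP_j(G)=\bigsqcup_{\sigma\in\PP_j(K)}U/C_U(H_\sigma).
\]

Let $M=U/V$ run over the quotients by open normal $K$-invariant subgroups. Let $\PP_M$ be the poset of non-trivial $p'$-subgroups of $M\rtimes K$. Its chains have the same description, with $M$ in place of $U$. Since $C_U(H)=\varprojlim C_M(H)$, the space $\PP_j(G)$ is the inverse limit of the sets of $j$-chains of $\PP_M$. Consequently,
\begin{equation}\label{eq:limit}
\widetilde H_*(\PP(G);k)=\varprojlim_M\widetilde H_*(\PP_M;k).
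\end{equation}
\end{construction}

\begin{recollection}\label{rec:quillen}
Let $A$ be an elementary abelian $q$-group of rank $r\ge1$ acting on a finite solvable $q'$-group $M$. Consider the poset of non-trivial $q$-subgroups of $M\rtimes A$, which has dimension $r-1$. By \cite[Theorem 11.2]{Qu}, its reduced integral homology vanishes below degree $r-1$. If the action is faithful, then its reduced homology in degree $r-1$ is non-zero. The same statements hold over $k$, since top homology is free.
\end{recollection}

\begin{proposition}\label{prop:elab}
In Construction \ref{con:coprime}, suppose that $K\cong(\Z/q)^n$ acts faithfully on $U$, with $n\ge1$. Then $\widetilde H_{n-1}(\PP(G);\FF_\ell)\ne0$ and $\ucd_\ell G\ge n$ for every prime $\ell$.
\end{proposition}

\begin{proof}
The group $K$ acts faithfully on some finite quotient $M$. So some term of the inverse system \eqref{eq:limit} is non-zero in degree $n-1$, by Recollection \ref{rec:quillen}. In view of Lemma \ref{lem:poset}, it suffices to prove that the transition maps are surjective.

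Let $f\colon\PP_{M'}\to\PP_M$ be induced by a surjection $M'\to M$. For a $j$-chain $\sigma$ of $\PP_M$, let $\Phi(\sigma)$ be the poset of those $H'\in\PP_{M'}$ with $f(H')\le H_\sigma$. The preimage of $H_\sigma$ in $M'\rtimes K$ is a semidirect product of a $p$-group with $H_\sigma$, and $H_\sigma$ has rank at least $j+1$. Hence $\widetilde H_{j-1}(\Phi(\sigma);k)=0$ by Recollection \ref{rec:quillen}. Also, $\Phi(\tau)\subseteq\Phi(\sigma)$ for each face $\tau$ of $\sigma$.

By induction on $j$, we can therefore choose a map $s$ of augmented chain complexes, from $\PP_M$ to $\PP_{M'}$, with $s(\sigma)$ supported in $\Phi(\sigma)$. Both $f_*s$ and the identity send $\sigma$ to a chain in the poset $\{H\in\PP_M\mid H\le H_\sigma\}$, which is a cone. By the acyclic carrier theorem they are chain homotopic. Thus $f_*$ is surjective on homology.
\end{proof}

We also need a version in which $K$ is cyclic.

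\begin{construction}\label{con:free}
Let $q_1,\dots,q_n$ be primes different from $p$, and set $K=K_{(1)}\times\dots\times K_{(n)}$ with $K_{(i)}=\Z/q_i$. Let $K$ act on the set $\bigsqcup_iK_{(i)}$ by translation through the projections. Let $U$ be the free pro-$p$ group on this set. We write
\[
G(p;q_1,\dots,q_n)=U\rtimes K .
\]
\end{construction}

\begin{proposition}\label{prop:cyclic}
Let $G=G(p;q_1,\dots,q_n)$ with the $q_i$ pairwise distinct. Then $\widetilde H_{n-1}(\PP(G);\FF_\ell)\ne0$ for every $\ell\ne p$.
\end{proposition}

\begin{proof}
Let $V$ be the Frattini subgroup of $U$, so that $M=U/V=\bigoplus_i\FF_p[K_{(i)}]$. By coprimality, $C_U(H)\to C_M(H)$ is surjective for all $H\le K$. Hence the augmented chain complex of $\PP_M$ is the complex of $V$-coinvariants of $k[[\PP_\bullet]]$. Taking these coinvariants is exact, because $\ell\ne p$. So it is enough to show that $\widetilde H_{n-1}(\PP_M;k)\ne0$.

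We have $M\rtimes K=\prod_i\big(\FF_p[K_{(i)}]\rtimes K_{(i)}\big)$. As the $q_i$ are distinct, a $p'$-subgroup of this group is a product of $p'$-subgroups of the factors. Thus $\PP_M$ is the face poset of the join of $n$ finite sets, the $i$-th being the set of Sylow $q_i$-subgroups of the $i$-th factor. That set has $p^{q_i-1}\ge2$ elements, so the join has non-zero reduced homology in degree $n-1$.
\end{proof}

\section{Groups of large Bredon dimension}

\subsection{Virtual dimension one}

\begin{theorem}\label{thm:unbounded}
Let $p\ne q$, and let $G_n=G(p;q,\dots,q)$ with $n$ copies of $q$. Then $G_n$ is finitely generated, has an open free pro-$p$ subgroup, and satisfies $\ucd_\ell G_n\ge n$ for every prime $\ell$.
\end{theorem}

\begin{proof}
The group $K=(\Z/q)^n$ permutes the finite basis of $U$ faithfully. Apply Proposition \ref{prop:elab}.
\end{proof}

\subsection{Permutation resolutions}
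We now place all the groups $(\Z/q)^n$ inside a single group.

\begin{construction}\label{con:Q}
Fix $p\ne q$. For $t\in T$, set $K_t=(\Z/q)^t$ if $t$ is finite, and $K_\infty=1$. Let $Q_m$ be the free pro-$q$ product of $K_1,\dots,K_m$. Let $Q=\varprojlim Q_m$, where each transition map kills the last factor. Consider the profinite $Q$-graph with vertex and edge spaces
\[
\mathcal V=Q\sqcup\{(t,gK_t)\mid t\in T,\ g\in Q\},\qquad \mathcal E=Q\times T,
\]
in which $(g,t)$ joins $g$ to $(t,gK_t)$. It is topologized as the inverse limit of the analogous graphs for $Q_m$, with $t\in\{1,\dots,m,\infty\}$. Note that $Q$ acts properly on it.

Finally, let $U$ be the free pro-$p$ group on the profinite space $Q$, with $Q$ acting by left translation, and set $G=U\rtimes Q$.
\end{construction}

\begin{recollection}\label{rec:tree}
The graph for $Q_m$ is the standard graph of a finite tree of finite $q$-groups with trivial edge groups. Hence it is a pro-$q$ tree, and so is the inverse limit. That is, the sequence
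\begin{equation}\label{eq:tree}
0\to\Z_q[[\mathcal E]]\to\Z_q[[\mathcal V]]\to\Z_q\to0
\end{equation}
is exact. Moreover, a finite $q$-group acting on a pro-$q$ tree fixes a vertex, and its fixed subgraph is again a pro-$q$ tree. See \cite[Sections 3 and 4]{RZ2} and \cite{Ri}.
\end{recollection}

\begin{theorem}\label{thm:KM}
The second countable group $G$ of Construction \ref{con:Q} has the following properties.
\begin{enumerate}
\item There are a proper $G$-space $Y$ and an exact sequence of $\widehat\Z[[G]]$-modules $0\to\widehat\Z[[Y]]\to\widehat\Z[[Y]]\to\widehat\Z\to0$ which splits over every finite subgroup. Every finite subgroup fixes a point of $Y$.
\item We have $\ucd_\ell G=\infty$ for every prime $\ell$.
\item We have $\ucd_qU=\ucd_qQ=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (2), note that $K_n$ acts faithfully on the torsion-free group $U$. By Remark \ref{rem:basic} and Proposition \ref{prop:elab}, we get $\ucd_\ell G\ge\ucd_\ell(U\rtimes K_n)\ge n$ for all $n$.

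For (1), consider the proper $G$-space
\[
X=(G\times G)\sqcup\big(G\times_Q(\mathcal V\sqcup\mathcal E)\big).
\]
Every finite subgroup $H$ of $G$ is a $q$-group, so it is conjugate into the Sylow subgroup $Q$. By Recollection \ref{rec:tree}, it fixes a point of $X$. We claim that for each prime $\ell$ there is an exact sequence
\[
0\to P_1^\ell\to P_0^\ell\to\Z_\ell\to0,
\]
split over every such $H$, in which both $P_i^\ell$ are summands of $\Z_\ell[[X]]$.

Suppose that $\ell\ne q$. A Sylow $\ell$-subgroup of $G$ is trivial or free, so $\cd_\ell G\le1$. Take $P_0^\ell=\Z_\ell[[G]]$, and let $P_1^\ell$ be the augmentation ideal. The latter is a projective quotient of $\Z_\ell[[G\times G]]$, hence a summand of it. The element $|H|^{-1}\sum_{h\in H}h$ gives the splitting over $H$.

Suppose that $\ell=q$. Take the sequence \eqref{eq:tree}, with $G$ acting through $Q$. A vertex fixed by $H$ gives the splitting over $H$. Since $U$ is a normal pro-$p$ subgroup, its Haar measure is a central idempotent of $\Z_q[[G]]$. This idempotent splits the projection from $\Z_q[[G\times_Q\mathcal V]]$ to its $U$-coinvariants $\Z_q[[\mathcal V]]$, and similarly for $\mathcal E$. The claim follows.

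The product over all $\ell$ is an exact sequence $0\to P_1\to P_0\to\widehat\Z\to0$. It splits over each finite subgroup, and the $P_i$ are summands of $\prod_\ell\Z_\ell[[X]]=\widehat\Z[[X]]$. Set $Y=X\times T$ and add the identity of $\widehat\Z[[Y]]$ to the map $P_1\to P_0$. As in Lemma \ref{lem:swindle}, we have $P_i\oplus\widehat\Z[[Y]]\cong\widehat\Z[[Y]]$. This proves (1).

For (3), both groups are infinite, so both dimensions are at least one. By Recollection \ref{rec:tree}, the sequence \eqref{eq:tree} is a resolution for $Q$ in the sense of Definition \ref{def:res}. The group $U$ is torsion-free and $\FF_q$ is a summand of $\FF_q[[U]]$, so Lemma \ref{lem:swindle} applies to it.
\end{proof}

\subsection{Procyclic isotropy}
Let $\widehat F_2$ denote the free profinite group of rank two. It is torsion-free of cohomological dimension one, so $\ucd_\ell\widehat F_2=1$.

\begin{theorem}\label{thm:cyclic}
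Let $\Gamma$ be a group containing $\widehat F_2$. Let $\F$ be a family of virtually abelian subgroups of $\Gamma$ which contains all procyclic subgroups. Then $\cd_{\F,\ell}\Gamma=\infty$ for every prime $\ell$.
\end{theorem}

\begin{proof}
Fix $\ell$ and $n\ge1$. Choose $p\ne\ell$ and distinct primes $q_1,\dots,q_n>p$, and let $G=U\rtimes K=G(p;q_1,\dots,q_n)$. Let the procyclic group $Z=\prod_i\Z_{q_i}$ act on $U$ through its quotient $K$, and set $E=U\rtimes Z$.

Each Sylow subgroup of $E$ is free, so $E$ is a projective profinite group. It is finitely generated, so it embeds in a free profinite group of finite rank at least two. All such free groups are open subgroups of $\widehat F_2$. By Remark \ref{rem:basic}, we may assume that $\Gamma=E$ and prove that $\cd_{\F,\ell}E\ge n$.

Let $Z_0$ be the kernel of $Z\to K$. It is central in $E$, and $E/Z_0=G$. Let $C_\bullet$ be an $\F$-resolution of length $m$. Then $C_\bullet(Z_0)$ is a resolution of length $m$ for $G$ and the family
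\[
\overline\F=\{H/Z_0\mid Z_0\le H\in\F\}.
\]

We check the hypotheses of Lemma \ref{lem:poset}. A finite subgroup of $G$ is conjugate into $K$, so its preimage in $E$ is procyclic. Hence it lies in $\overline\F$. Now let $H\in\overline\F$. Then $H\cap U$ is a virtually abelian free pro-$p$ group, so it is trivial or $\Z_p$. By the Schur--Zassenhaus theorem, $H=(H\cap U)\rtimes A$ with $A$ isomorphic to a subgroup of $K$. The group $\Z_p^\times$ has no element of prime order greater than $p$. Therefore $H=(H\cap U)\times A$, and $A$ contains every finite subgroup of $H$.

Lemma \ref{lem:poset} and Proposition \ref{prop:cyclic} now give $m\ge n$.
\end{proof}

\begin{corollary}\label{cor:galois}
The absolute Galois group of a number field has infinite Bredon dimension, at every prime, for the procyclic and for the virtually procyclic subgroups.
\end{corollary}

\begin{proof}
By a theorem of Jarden \cite{Ja}, almost every pair of elements of this group, with respect to Haar measure, generates a copy of $\widehat F_2$.
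\end{proof}

\begin{remark}
For the procyclic family of any group $\Gamma$, a space as in Remark \ref{rem:geometry} is $\varprojlim\bigsqcup_{x\in\overline\Gamma}\overline\Gamma/\langle x\rangle$, where $\overline\Gamma$ runs over the finite quotients. For the virtually procyclic family we claim only the lower bound, not the existence of such a space. For the group of Theorem \ref{thm:KM} one can take $Y$.
\end{remark}

\section{Pro-$p$ groups}

In this section $k=\FF_p$. We first need a criterion for projectivity in the style of Chouinard's theorem. It is essentially known, compare \cite{Sy}. We include a proof by tensor induction, following an idea of Serre \cite{Se}.

Recall that, for a pro-$p$ group $W$, the projective dimension of a $k[[W]]$-module $B$ is the supremum of those $j$ with $H_j(W;B)\ne0$.

\begin{lemma}\label{lem:chouinard}
Let $W$ be a pro-$p$ group with an open normal subgroup $N$ of finite cohomological dimension. If a $k[[W]]$-module $B$ is projective over $N$ and over every finite subgroup, then it is projective.
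\end{lemma}

\begin{proof}
Projective $k[[N]]$-modules are free. So $k$ has a bounded resolution over $N$ by modules $k[[N\times Y_i]]$. Let $S_\bullet$ be its tensor induction to $W$, formed with completed tensor products. It is a bounded resolution of $k$.

Up to Koszul signs, $S_i$ is the permutation module on a $W$-space $X_i$. The group $N$ acts freely on $X_i$, so $X_i$ is proper. The signs form a cocycle for the action of $W/N$ on the finite set of multidegrees. This cocycle is trivial if $p=2$. It is a coboundary if $p$ is odd, since $W/N$ then has odd order. Hence $S_i\cong k[[X_i]]$.

The dual of $H_j(W;B\ho k[[X_i]])$ is a module over the ring of continuous functions $X_i/W\to k$. By Shapiro's lemma, its localization at the orbit of $x$ is the dual of $H_j(W_x;B)$. This vanishes for $j>0$. So $B\ho S_\bullet$ is a bounded resolution of $B$ by projective modules.

Suppose that $B$ has projective dimension $r>0$. A finite module $V$ is filtered by copies of $k$, so $H_{r+1}(W;B\otimes V)=0$. Take $V$ to be the cokernel of the inclusion $k\to k[W/N]$. We obtain that $H_r(W;B)$ embeds in $H_r(N;B)=0$, a contradiction.
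\end{proof}

\begin{theorem}\label{thm:prop}
Let $G$ be a pro-$p$ group with $\vcd G=d<\infty$ and finitely many conjugacy classes of finite subgroups. Then $\ucd_pG=d$.
\end{theorem}

\begin{proof}
If $d=0$, then $G$ is finite and a point is a classifying space. Assume that $d\ge1$. A resolution as in Definition \ref{def:res} restricts to a free resolution over an open torsion-free subgroup, so $\ucd_pG\ge d$.

Let $P_\bullet$ be a minimal projective resolution of $\underline k$. Since the groups $W(H)$ are pro-$p$, the representable systems are the indecomposable projectives. So we can write $P_i=\prod_HP_i^H$, where $H$ runs over representatives of the conjugacy classes of finite subgroups and $P_i^H$ is a product of copies of the system represented by $G/H$. By Recollection \ref{rec:systems}, it suffices to prove that $P_i^H=0$ for $i>d$. We use descending induction on $|H|$.

Set $W=W(H)$. It has an open normal subgroup $N$ with $\cd N\le d$, and $N$ is torsion-free. The complex $D_\bullet=P_\bullet(H)$ is a resolution of $k$ by $k[[W]]$-modules. Write
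\[
D_i=F_i\oplus D_i',\qquad F_i=P_i^H(H),
\]
where $D_i'$ collects the other factors. The module $F_i$ is free. Only subgroups of order greater than $|H|$ contribute to $D_i'$, so $D_i'=0$ for $i>d$ by induction. A proper subgroup of a finite $p$-group is smaller than its normalizer. Hence $D'_i$ is a product of modules $k[[W/L]]$ with $L$ finite and non-trivial. Finally, by minimality, the component $F_{i+1}\to F_i$ of the differential vanishes on $W$-coinvariants.

Let $B$ be the image of $D_{d+1}\to D_d$. We claim that $B$ is projective. The complex $D_\bullet$ is a projective resolution over $N$, so $B$ is projective over $N$.

Let $L=\widetilde H/H$ be a finite subgroup of $W$, and restrict $P_\bullet$ to the orbit category of the finite group $\widetilde H$. Each $G$-orbit is an inverse limit of finite $\widetilde H$-sets. Over a finite ring, inverse limits of projective modules are projective. So the restricted complex is a projective resolution of the constant system. For $\widetilde H$ the constant system is representable, and therefore this resolution splits. Evaluating at $H$, we see that $B$ is an $L$-summand of $D_{d+1}=F_{d+1}$. Hence $B$ is projective over $L$, and Lemma \ref{lem:chouinard} proves the claim.

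The modules $F_i$ with $i>d$ form a minimal free resolution of $B$. Thus $F_i=0$ for $i>d+1$, and it remains to treat $F_{d+1}$. Since $H_{d+1}(N;k)=0$, the map on coinvariants
\[
\partial\colon(F_{d+1})_N\to(F_d)_N\oplus(D_d')_N
\]
is injective. Set $\overline W=W/N$ and $\nu=\sum_{w\in\overline W}w$. By minimality, the first component of $\partial$ takes values in $I\cdot(F_d)_N$, where $I$ is the augmentation ideal of $k\overline W$. This submodule is killed by $\nu$. The module $(D_d')_N$ is a product of modules $k[\overline W/\overline L]$ with $\overline L$ a non-trivial $p$-group, so it is killed by $\nu$ as well. By injectivity, $\nu$ kills the free $k\overline W$-module $(F_{d+1})_N$. We conclude that $F_{d+1}=0$, which completes the induction.
\end{proof}

\section{Examples}

We finish by comparing our lower bounds with the profinite form of L\"uck's bound. We only need it in the absence of $\ell$-torsion, where the argument of \cite{Lu} carries over directly.

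\begin{proposition}\label{prop:upper}
Let $G$ have finitely many conjugacy classes of finite subgroups, and suppose that $\cd_\ell G=d<\infty$. Then $\ucd_\ell G\le\max(1,d+\lambda(G))$.
\end{proposition}

\begin{proof}
Finite subgroups have order prime to $\ell$, so $\cd_\ell W(H)\le d$ for all finite $H$. Call a coefficient system $M$ \emph{good} if each $M(H)$ is projective over $k[[W(H)]]$. Projective systems are good, and so is the kernel of a surjection from a projective system to a good one. The $d$-th syzygy of $\underline k$ is good. It is therefore enough to prove that a good system $M$ which vanishes on subgroups of length greater than $r$ has projective dimension at most $r$.

Let $L_H$ be the left adjoint of evaluation at $H$. Set $P=\prod_HL_H(M(H))$, the product being over the conjugacy classes. Then $P$ is projective, and the counit $P\to M$ is surjective. It is bijective on subgroups of length at least $r$. So its kernel is zero if $r=0$. Otherwise we conclude by induction on $r$.
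\end{proof}

\begin{example}
Let $G_n$ be the group of Theorem \ref{thm:unbounded}, so that $\lambda(G_n)=n$. Then $\ucd_\ell G_n=n$ for $\ell\notin\{p,q\}$, and $\ucd_pG_n\in\{n,n+1\}$. We have not determined which of these two values occurs.
\end{example}

\begin{example}\label{ex:sharp}
Given $\ell$, choose distinct primes $p,q\ne\ell$ and set $G'=G_n\times\Z_\ell$. The open subgroup $U\times\Z_\ell$ has cohomological dimension one, and $\lambda(G')=n$. Proposition \ref{prop:upper} gives $\ucd_\ell G'\le n+1$.

Suppose that there were a resolution $k[[X_\bullet]]$ of length $n$. The finite subgroups of $G'$ are those of $G_n$. By Lemma \ref{lem:poset} and Proposition \ref{prop:elab}, the module $k[[X_n,X_n^s]]$ would contain the non-zero module $\widetilde H_{n-1}(\PP(G_n);k)$, on which $\Z_\ell$ acts trivially. But $\Z_\ell$ acts freely on $X_n$. Hence $k[[X_n,X_n^s]]$ is a product of copies of the domain $k[[\Z_\ell]]$, and it has no non-zero fixed vector. We conclude that
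\[
\ucd_\ell G'=n+1=\vcd G'+\lambda(G').
\]
\end{example}

\begin{example}
A $p$-adic analytic pro-$p$ group has finitely many conjugacy classes of finite subgroups \cite[Chapter 4]{DDMS}, and its virtual cohomological dimension is its dimension as a manifold. By Theorem \ref{thm:prop}, this is also its mod $p$ Bredon dimension, however much torsion it has.
\end{example}

\begin{remark}\label{rem:discrete}
The group $G_n$ contains the dense discrete subgroup $F\rtimes K$, where $F$ is the abstract free group on the basis of $U$. This subgroup acts on a tree with finite stabilizers. So, for $n\ge2$, the homology classes found in Proposition \ref{prop:elab} do not come from it. They are inverse limits of cycles in finite quotients, and we have no control on the size of their supports. A discrete counterexample along these lines would need finitely supported cycles, which our method does not provide.
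\end{remark}

\end{document}
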